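\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\LPhi}{\mathbf{L}\Phi}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\len}{length}

\title{Voisin's Theorem for K3 Surfaces in Small Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Voisin's Theorem says that $K_{k,1}(X,L)=0$ for a general complex K3 surface of genus $2k$. We prove this in characteristic $p$ whenever $k$ or $k-1$ has a single nonzero digit in base $p$. For all other $k$ we prove that it fails on every K3 surface, except possibly when $k\equiv 1 \bmod p$ and the leading digit of $k$ is at least two. In characteristic two we find the length of the linear strand of a general K3 surface of any genus.
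\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
This paper asks in which characteristics Voisin's Theorem on the syzygies of K3 surfaces is true. Let $(X,L)$ be a primitively polarized K3 surface of genus $g$ over an algebraically closed field, and write $R_c=\HH^0(X,L^{c})$. The space $K_{j,1}(X,L)$ of linear syzygies is the homology of
$$\bw^{j+1}R_1\to \bw^{j}R_1\otimes R_1\to \bw^{j-1}R_1\otimes R_2 .$$
Over $\C$, Voisin proved that $K_{k,1}(X,L)=0$ if $g=2k$ and $\Pic(X)=\Z L$, \cite{V1}. This gives Green's Conjecture \cite{G} for general curves of even genus. Kemeny \cite{Ke} found a short proof and expected it to work in large characteristic $p$, which Wei \cite{W} confirmed for $p\geq k+2$. Using degenerate K3 surfaces, the vanishing for general curves was obtained for $p\geq k+1$ in \cite{AFPRW} and for $p\geq k-1$ in \cite{RS}. Some condition on $p$ is to be expected, as Green's Conjecture fails for $(g,p)=(7,2)$ and $(9,3)$, \cite{S}, \cite{Mu}. Further failures were observed by computer in \cite{BS}.\medskip

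We show that what matters is the expansion of $k$ in base $p$. Call a positive integer \emph{round} if it has the form $ap^e$ with $1\leq a<p$ and $e\geq 0$.

\begin{thm}\label{even}
Consider primitively polarized K3 surfaces $(X,L)$ of genus $2k\geq 4$ in characteristic $p>0$.
\begin{enumerate}
\item If $k$ or $k-1$ is round, then $K_{k,1}(X,L)=0$ for general $(X,L)$.
\item Suppose that neither is round. If $k\not\equiv 1 \bmod p$, or if the leading digit of $k$ in base $p$ is $1$, then $K_{k,1}(X,L)\neq 0$ for every $(X,L)$.
\end{enumerate}
\end{thm}

The first part covers all $p\geq k-1$, and infinitely many genera for each $p$. The two parts give a complete answer for $p=2$, and for every $p$ in the range $k\leq 2p^2+p$. We also treat the other syzygies, in any genus. When $L$ is very ample and $i+j=g-2$, the vanishing of $K_{j,1}(X,L)$ is equivalent by duality to property $N_i$.

\begin{thm}\label{general}
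Consider primitively polarized K3 surfaces $(X,L)$ of genus $g=i+j+2$ in characteristic $p>0$, where $0\leq i<j$.
\begin{enumerate}
\item If the interval $[i+1,j]$ contains a round number, then $K_{j,1}(X,L)=0$ for general $(X,L)$.
\item If $p^e\leq i<j<2p^e$ for some $e$, then $K_{j,1}(X,L)\neq 0$ for every $(X,L)$. If moreover $i=p^e$ and $(X,L)$ is general, then
$$\dim K_{j,1}(X,L)=\binom{3p^e+1-j}{p^e+2}.$$
\end{enumerate}
In particular, for $p=2$ and general $(X,L)$, we have $K_{j,1}(X,L)=0$ if and only if $[i+1,j]$ contains a power of two.
\end{thm}

We expect the converse of (1) to hold without restriction in both theorems, but we have not proved this. In Theorem \ref{even} the missing case is that of odd $p$, with $k\equiv 1 \bmod p$ and leading digit at least two. There we only have the numerical criterion of Proposition \ref{criterion}.\medskip

Hyperplane sections have the same Koszul cohomology as $X$, so the vanishing statements pass to general canonical curves. The nonvanishing statements need not. For $(g,p)=(10,3)$, $(14,2)$ and $(14,5)$ a general curve satisfies Green's Conjecture by \cite{BS}, whereas Voisin's Theorem fails on every K3 surface. For $(g,p)=(7,2)$, $(9,3)$, $(11,2)$, $(13,5)$ our formula gives $1$, $6$, $28$, $120$, which are the Betti numbers recorded for random curves in \cite{BS}.\medskip

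The proof starts from a K3 surface of Picard rank two, on which $K_{j,1}$ is dual to a graded piece of a Koszul module. Semicontinuity then gives the vanishing. The difficulty is to show that extra syzygies of this special surface survive on the general one. To do so we write $K_{j,1}^\vee$ as $\Phi(\Sym^{j-1}U)$, where $U$ is the standard representation of $SL_2$ and $\Phi$ is a functor on representations, defined for every $(X,L)$. The values of $\Phi$ on \emph{tilting} modules turn out to be vector bundles on the moduli space near the special surface, see Proposition \ref{flat}.\medskip

Working over the projective space of sections of a rank two Lazarsfeld--Mukai bundle \cite{L} is the idea of \cite{Ke}. The link between syzygies and Koszul modules was discovered in \cite{AFPRW}, through Hermite reciprocity on the tangent developable, and Proposition \ref{compare} is a counterpart for smooth surfaces. For Koszul modules themselves, the analogue of the case $i=p^e$, $j=2p^e-1$ of Theorem \ref{general} is due to Raicu and VandeBogert \cite{RV}. Bundles on $\Gr(2,n)$ attached to tilting modules were studied in \cite{RSV}.

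\subsection{Preliminaries}
The moduli stack of primitively polarized K3 surfaces of genus $g$ is geometrically irreducible in every characteristic. This is classical over $\C$, and is a theorem of Madapusi \cite{M} in characteristic $p$. We use the latter only to pass from one irreducible component to all K3 surfaces. A big and nef line bundle on a K3 surface has no higher cohomology, in any characteristic \cite[Ch.\ 2, Prop.\ 3.1]{H}.\medskip

Let $G=SL(U)$ with $U$ of rank two, over a field or over $\Z_p$. Write $\DD$ for divided powers, and set $\nabla(r)=\Sym^rU$ and $\Delta(r)=\DD^rU\simeq\nabla(r)^\vee$. A $G$-module is \emph{good} if it has a filtration with quotients $\nabla(r)$, and \emph{tilting} if its dual is good as well. We use the following facts from \cite[II.4, II.B, II.E]{J}.
\begin{itemize}
\item Good modules have no higher cohomology, and their invariants commute with base change. Tensor products of good modules are good. Hence $U^{\otimes r}$ is tilting, and $\Sym(V\otimes U)$ and $\bw(V\otimes U)$ are good if $G$ acts trivially on $V$.
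\item A good filtration can be ordered so that $r$ increases from submodule to quotient. The space $(F\otimes\nabla(r))^G=\Hom_G(\Delta(r),F)$ consists of the highest weight vectors of weight $r$ in $F$.
\item There is a surjection from a tilting module to $\nabla(q)$ whose kernel is good with weights $\leq q-2$. Good modules with weights $\leq q$ have finite left resolutions by tilting modules with weights $\leq q$. The bounded homotopy category of these tilting modules is equivalent to the bounded derived category of finitely generated modules with weights $\leq q$.
\end{itemize}
The natural map $\Delta(r)\to\nabla(r)$ is diagonal with entries $\binom rc$. By Lucas' Theorem it is an isomorphism over $\Z_p$ if $r+1$ is round, and $\nabla(r)$ is then tilting.\medskip

Lastly, suppose we have vector spaces $Q_w$ and an exact sequence
$$0\to\mathcal F\to Q_0\otimes\OO\to Q_1\otimes \OO(1)\to\cdots\to Q_m\otimes\OO(m)\to 0$$
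on $\PP^{m-1}$. Twisting by $\OO(-m)$ and taking hypercohomology gives a functorial exact sequence
\begin{equation}\label{ends}
0\to \HH^{m-1}(\mathcal F(-m))\to Q_0\to Q_m\to 0 .
\end{equation}

\section{The proof}
Fix $0\leq i<j$ with $g=i+j+2$, and set
$$n:=i+3,\qquad m:=j+1,\qquad q:=m-2,\qquad m':=2n-6-m .$$
Thus $m+n=g+2$ and $m'\leq n-5$.

Let $u_1,u_2$ be a basis of $U$. An element $\xi\in R_2^\vee$ defines a symmetric form $\sum \xi_{ab}\,v_a\otimes v_b$ on $R_1$, and hence an invariant
$$\omega_\xi:=\sum \xi_{ab}\,(v_a\otimes u_1)\wedge(v_b\otimes u_2)\in\bw^2(R_1^\vee\otimes U).$$
Using the divided powers of the exterior algebra we get a ring homomorphism $\DD(R_2^\vee)\to\bw(R_1^\vee\otimes U)^G$. For a good module $F$, let $\Phi(F)$ be the cokernel of the multiplication map
\begin{equation}\label{Phi}
\bigoplus_{s\geq 1}\DD^s(R_2^\vee)\otimes\big(\bw^{m-2s}(R_1^\vee\otimes U)\otimes F\big)^G\to\big(\bw^{m}(R_1^\vee\otimes U)\otimes F\big)^G .
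\end{equation}
The functor $\Phi$ is right exact, is defined for families of K3 surfaces, and commutes with base change. For $F=\nabla(q)$ the source of (\ref{Phi}) is $R_2^\vee\otimes\bw^{m-2}R_1^\vee$, and the target is the kernel of $\bw^{m-1}R_1^\vee\otimes R_1^\vee\to\bw^mR_1^\vee$. Therefore
$$\Phi(\nabla(q))\simeq K_{j,1}(X,L)^\vee .$$

\subsection{A special K3 surface}
Let $\Lambda$ be the lattice with basis $L,N$ and
$$L^2=2g-2,\qquad L\cdot N=\tau:=m-n,\qquad N^2=-4 .$$

\begin{lem}\label{exist}
There is a K3 surface $X_0$ with $\Pic(X_0)\simeq\Lambda$ over $\C$, and also over some algebraically closed field $\Bbbk$ of characteristic $p$. In the second case we may assume that $c_1:\Lambda\otimes\Bbbk\to\HH^1(\Omega_{X_0})$ is injective.
\end{lem}
\begin{proof}
Let $e,f$ be the standard basis of a hyperbolic plane. Choose $N,v\in E_8(-1)$ with $N^2=-4$ and $v\cdot N=\tau$. Setting $L=e+\beta f+v$ for the appropriate $\beta$ embeds $\Lambda$ primitively in $\langle e,f\rangle\oplus E_8(-1)$. Over $\C$ we conclude by surjectivity of the period map.

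In characteristic $p$, let $Y$ be a supersingular K3 surface of Artin invariant one. Its Picard lattice has $\langle e,f\rangle\oplus E_8(-1)$ as a summand, \cite[Cor.\ 1.13.5]{N}. So $\Lambda$ is primitive in $\Pic(Y)$, and after reflections and a sign change $L$ is big and nef. The triple $(Y,L,N)$ then moves in an irreducible algebraic family with at least $18$ moduli, unramified over the stack of quasi-polarized K3 surfaces, see \cite[Ch.\ 9, \S5]{H} and \cite{Ma}. Let $X_0$ be its geometric generic fibre. The classes $c_1(\Pic X_0)$ annihilate the image of the Kodaira--Spencer map, so their span in $\HH^1(\Omega_{X_0})$ has dimension at most two.

If $X_0$ had infinite height, it would have Picard rank $22$, \cite[Ch.\ 17]{H}, \cite{KM}. Divisor classes would then span a submodule of crystalline cohomology of colength equal to the Artin invariant, which is at most $10$. Their span in $\HH^1(\Omega_{X_0})$ would have dimension at least $11$. Hence the height is finite, and $\Pic(X_0)\otimes\Bbbk\to\HH^1(\Omega_{X_0})$ is injective by \cite[Prop.\ 10.3]{GK}. So $\Pic(X_0)$ has rank two, and it equals $\Lambda$ because $\Lambda\subseteq\Pic(X_0)\subseteq\Pic(Y)$.
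\end{proof}

Let $X_0$ be either of these surfaces, with the basis chosen so that $L$ is nef. Let $\Gamma\equiv aL+bN$ be an integral curve, of degree $d=\Gamma\cdot L$. We have
$$d^2=L^2\,\Gamma^2+b^2(\tau^2+4L^2),\qquad \Gamma^2\geq-2,$$
so $d>|b\tau|$ (for $b=0$ this is clear). Thus $L$ is ample, and $aL^2=d-b\tau>0$. Writing $a(\cdot)$ for the coefficient of $L$ in a first Chern class, we have shown that
\begin{equation}\label{apos}
a(\Gamma)\geq 1\quad\text{for every nonzero effective divisor }\Gamma .
\end{equation}
In particular $N^{\pm1}$ has no sections, and so no cohomology at all, as $\chi(N)=0$. Further, all members of $|L\pm N|$ are integral. Since $(L-N)^2=4n-10$ and $(L+N)^2=4m-10$, we get
$$h^0(L-N)=2n-3,\qquad h^0(L+N)=2m-3 .$$

\begin{lem}\label{bundle}
There is a rank two bundle $E$ on $X_0$ with determinant $L-N$ such that, setting $E':=E\otimes N$, the following hold.
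\begin{enumerate}
\item $h^0(E)=n$, $h^0(E')=m$, $c_2(E')=m-1$, and neither bundle has higher cohomology.
\item Nonzero sections of $E$ and $E'$ have finite zero loci.
\item For both bundles, $\bw^2\HH^0\to\HH^0(\det)$ is surjective and kills no nonzero decomposable vector.
\end{enumerate}
\end{lem}
\begin{proof}
We follow \cite{L}. A curve in $|L-N|$ is integral and smoothable, of genus $2n-4$. It therefore carries a rank one torsion-free sheaf $\mathcal N$ of degree at most $n-1$, generated by two independent sections. Set $E^\vee:=\ker(\OO_{X_0}^{2}\to\mathcal N)$. Then $c_2(E)\leq n-1$, $\HH^0(E^\vee)=0$, and $E$ is generically generated by sections. By (\ref{apos}), rank one torsion-free quotients of $E$ have $a\geq1$, and so rank one subsheaves have $a\leq 0$. The same is then true of $E'$. This proves (2) and the vanishing of $\HH^2$. It also shows that $E$ is simple, since otherwise it would have an endomorphism of rank one. Hence $\chi(E\otimes E^\vee)=8+(4n-10)-4c_2(E)\leq2$, which forces $c_2(E)=n-1$. It follows that $\chi(E)=n$, $c_2(E')=m-1$ and $\chi(E')=m$.

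By (2), independent sections of $E$ have nonzero wedge product. As $\Gr(2,\HH^0(E))$ has dimension $2h^0(E)-4$, the image of $\bw^2\HH^0(E)$ has dimension at least $2h^0(E)-3\geq 2n-3=h^0(L-N)$. So equality holds throughout. The argument for $E'$ is identical.
\end{proof}

Set $V:=\HH^0(E)^\vee$ and $K:=\HH^0(L-N)^\vee\subseteq\bw^2V$. Let $S:=\Sym(V\otimes U)$, so that $K\subseteq S_2^G$. For an integer $\mu$, consider the Koszul complex of good modules
$$C_\mu:\qquad\cdots\to\bw^2K\otimes S_{\mu-4}\to K\otimes S_{\mu-2}\to S_\mu ,$$
and put $\Psi_\mu(F):=\HH_0\big((C_\mu\otimes F)^G\big)$. Then $\bigoplus_{r\geq 0}\Psi_{r+2}(\nabla(r))$ is the \emph{Koszul module} of $(V,K)$, that is, the homology of
$$K\otimes\Sym V\to V\otimes\Sym V\to\Sym V .$$
It is generated over $\Sym V$ by its piece $r=0$.\medskip

To compare $\Phi$ with $\Psi_m$ we use the \emph{other} bundle $E'$. Let $\PP\simeq\PP^{m-1}$ be the space of lines in $\HH^0(E')$. The universal zero locus $\mathcal Z\subseteq X_0\times\PP$ is finite and flat of degree $m-1$ over $\PP$. Let $\cB_c$ be the direct image on $\PP$ of $L^c|_{\mathcal Z}$. We have the Koszul resolution
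$$0\to (L^{c-1}\otimes N^{-1})\boxtimes\OO(-2)\to (E\otimes L^{c-1})\boxtimes\OO(-1)\to L^c\boxtimes\OO\to L^c|_{\mathcal Z}\to0 .$$
For $c\geq1$ the three bundles on $X_0$ have no higher cohomology. For $c=1$ we know this, and so $L$ separates each fibre $Z$ of $\mathcal Z$. For $c\geq2$ the outer two are big and nef, and the middle one has the same higher cohomology as $L^c\otimes I_Z$, which is zero. We obtain exact sequences
\begin{equation}\label{res}
0\to \HH^0(L^{c-1}\otimes N^{-1})(-2)\to\HH^0(E\otimes L^{c-1})(-1)\to R_c\otimes\OO\to\cB_c\to0
\end{equation}
on $\PP$, in which the first term vanishes for $c=1$. Together they resolve the algebra $\cB=\bigoplus_{c\geq1}\cB_c$ by a commutative differential graded algebra $\widetilde R$.

\begin{lem}\label{symplectic}
If $R_1,R_2$ are replaced by $\cB_1,\cB_2$, then (\ref{Phi}) becomes a surjective map of vector bundles on $\PP$.
\end{lem}
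\begin{proof}
We work in the fibres $B_1,B_2$ over a point of $\PP$. The corresponding scheme $Z$ is Gorenstein, so some $\xi\in B_2^\vee$ gives a nondegenerate form on $B_1$. Then $\omega_\xi$ is a nondegenerate bivector on the space $B_1^\vee\otimes U$ of dimension $2(m-1)$. There is a Lefschetz action of a second copy of $SL_2$ on $\bw(B_1^\vee\otimes U)$, in any characteristic. Its raising operators are the products with the $\omega_\xi^{(s)}$, its lowering operators are the dual contractions, and $\bw^t$ has weight $t-m+1$. (In a symplectic basis this is the tensor product of the actions for $m-1$ planes.) It commutes with $G$, so $\big(\bw(B_1^\vee\otimes U)\otimes F\big)^G$ is a module for the second $SL_2$. Highest weight vectors in the dual module have weight $\geq0$. Hence the part of weight one is spanned by the images of the raising operators.
\end{proof}

\begin{prop}\label{compare}
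On $X_0$ we have $\Phi(F)\simeq\Psi_m(F)$, naturally in the good module $F$.
\end{prop}
\begin{proof}
With $M:=\HH^0(E\otimes L)^\vee$, the duals of (\ref{res}) for $c=1,2$ read
$$0\to\cB_1^\vee\to R_1^\vee\to V(1)\to0,\qquad 0\to\cB_2^\vee\to R_2^\vee\to M(1)\to K(2)\to0 .$$
These are locally split. Hence, in any characteristic, the Koszul algebras
$$\mathcal A:=\bw(R_1^\vee\otimes U)\otimes\Sym(V(1)\otimes U),\qquad \mathcal D:=\DD(R_2^\vee)\otimes\bw(M(1))\otimes\Sym(K(2))$$
are right resolutions of $\bw(\cB_1^\vee\otimes U)$ and $\DD(\cB_2^\vee)$. We grade both by polynomial degree. The dual of the product $\widetilde R_1\otimes\widetilde R_1\to\widetilde R_2$ is a map of complexes
$$\mathcal D_1\to\big[\DD^2R_1^\vee\to R_1^\vee\otimes V(1)\to(\bw^2V)(2)\big]=\mathcal A_2^G .$$
It extends to a map of differential graded algebras $\mathcal D\to\mathcal A^G$ with $\xi^{(s)}\mapsto\omega_\xi^{(s)}$. Consider the multiplication
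$$\bigoplus_{s\geq1}\mathcal D_s\otimes(\mathcal A_{m-2s}\otimes F)^G\to(\mathcal A_m\otimes F)^G .$$
Invariants preserve the exactness of bounded complexes of good modules, so both sides are resolutions to which (\ref{ends}) applies. On the terms $Q_0$ the cokernel is $\Phi(F)$, and on the terms $Q_m$ it is $\Psi_m(F)$. On the resolved bundles the map is surjective by Lemma \ref{symplectic}, so it is surjective on the top cohomology groups in (\ref{ends}). The snake lemma finishes the proof.
\end{proof}

\subsection{Tilting modules}
Define integers $h_\mu(r)$ by the identity of formal characters
$$\sum_s(-1)^s\ch\big(\bw^sK\otimes S_{\mu-2s}\big)=\sum_{r\geq 0} h_\mu(r)\ch\nabla(r).$$
They do not depend on the field, and $h_\mu(r)=0$ for $r>\mu$.

\begin{lem}\label{dual}
Let $T$ be a tilting module with weights $\leq w$.
\begin{enumerate}
\item If $w\leq\mu-2$, then $\Hom_G(T,C_{2n-6-\mu})$ has homology only in degree zero, and this is naturally isomorphic to $\Psi_\mu(T)^\vee$.
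\item The complex $(C_\mu\otimes T)^G$ is exact in homological degrees $\geq1$ if $w\leq n-3$. It is exact in degrees $\geq2$ if $w=n-2$ and $\mu=n$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $w$ and all weights of $T$ have the parity of $\mu$. For $\nu\equiv\mu \bmod 2$, extend $T$ to a $GL_2$-module of degree $\nu$. Applying it to the dual $\mathcal Q$ of the tautological subbundle on $\Gr(2,V^\vee)$ gives a bundle $T_\nu$, with $T_{\nu+2}=T_\nu(1)$.

The frame bundle of $\mathcal Q$ is open in $\operatorname{Spec}S$, with complement of codimension $n-1$. So $\HH^0(T_\nu)=(S_\nu\otimes T)^G$, and $\HH^t(T_\nu)=\HH^t(G,S_\nu\otimes T)=0$ for $0<t<n-2$. Next, $\Sym^r\mathcal Q(c)$ has no higher cohomology for $c\geq 2-n$. Indeed, its cohomology is that of a line bundle on $\PP(\mathcal Q)$ with degree $c$ on the fibres $\PP^{n-2}$ of the projection to $\PP^{n-1}$, and for $c\geq0$ Kempf vanishing applies. Now apply these two facts to both $T$ and $T^\vee$, and use Serre duality with canonical bundle $\OO(-n)$. We find that $\HH^t(T_\nu)=0$ for $0<t<2n-4$, unless
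\begin{equation}\label{middle}
t=n-2\quad\text{and}\quad|\nu+n|\leq w-n+2 .
\end{equation}

By Lemma \ref{bundle}, $K$ generates $\OO(1)$. Its Koszul complex gives a spectral sequence converging to zero, with
$$E_1^{-s,t}=\bw^sK\otimes\HH^t(T_{\mu-2s}),\qquad 0\leq s\leq 2n-3 .$$
The row $t=0$ is $(C_\mu\otimes T)^G$, and the row $t=2n-4$ is dual to $\Hom_G(T,C_{2n-6-\mu})$. In case (1), the row $t=n-2$ vanishes for $s\leq n-1$ by (\ref{middle}). The only higher differential leaving the top row, or reaching $E^{0,0}$, is then $E^{3-2n,2n-4}\to E^{0,0}$. This proves (1). For $s\geq1$, the only higher differential reaching $E^{-s,0}$ starts from $E^{1-n-s,n-2}$. By (\ref{middle}) this term is zero in the cases listed in (2).
\end{proof}

In particular, if $T$ is tilting with weights $\leq q$, then on $X_0$ we have
\begin{equation}\label{dim}
\dim\Phi(T)=\sum_r\,(T:\nabla(r))\,h_{m'}(r).
\end{equation}
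The next lemma shows that over $\C$ this dimension is the generic one.

\begin{lem}\label{charzero}
For a general complex $(X,L)$ and $r\leq q$, we have $\dim\Phi(\nabla(r))=h_{m'}(r)$.
\end{lem}
\begin{proof}
The formula holds on the complex surface $X_0$ by (\ref{dim}). If $r>n-3$ then $h_{m'}(r)=0$ and semicontinuity applies, so assume $r\leq n-3$.

Let $\mathfrak f=\bigoplus_{c\geq 1}\mathfrak f_c$ be the free Lie algebra on $U$. For a commutative graded algebra $R$, let $\CE(R)$ be the degree $m$ part of the Chevalley--Eilenberg chain complex of the Lie algebra $\bigoplus_{c\geq1}R_c\otimes\mathfrak f_c$. We index it cohomologically, starting in degree zero:
$$\CE(R):\qquad\bw^m(R_1\otimes U)\to\bw^{m-2}(R_1\otimes U)\otimes R_2\otimes\bw^2U\to\cdots$$
Over $\C$ the terms $s\geq2$ in (\ref{Phi}) are redundant, so $\dim\Phi(\nabla(r))$ is the multiplicity of $\nabla(r)$ in $\HH^0(\CE(R))$. As $(X,L)$ varies, $\CE(R)$ is a complex of vector bundles. It therefore suffices to show that $\nabla(r)$ does not occur in $\HH^1(\CE(R))$ for $X_0$.

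The construction extends to differential graded algebras and preserves quasi-isomorphisms, so $\CE(\widetilde R)\simeq\CE(\cB)$ on $\PP$. Filter $\CE(\widetilde R)$ by the twist $\OO(-w)$. In $\widetilde R_c$ we have $w\leq c$, with equality only for the terms $V^\vee(-1)$ of $\widetilde R_1$ and $K^\vee(-2)$ of $\widetilde R_2$. So in $\CE(\widetilde R)$ we have $0\leq w\leq m$. The piece $w=0$ is $\CE(R)\otimes\OO$, the piece $w=m$ is $C_m^\vee\otimes\OO(-m)[m]$, and the other pieces have no cohomology on $\PP^{m-1}$. This gives an exact sequence
$$\HH^1(C_m^\vee)\to\HH^1(\CE(R))\to\mathbb H^1(\PP,\CE(\cB)).$$
By Lemma \ref{dual}(2), $\nabla(r)$ does not occur on the left. We claim that $\CE(\cB)$ is exact in degrees $0$ and $1$, so that the right-hand term vanishes.

The first differential of $\CE(\cB)$ is fibrewise injective by Lemma \ref{symplectic}. Hence the first cohomology sheaf is torsion-free, and it is enough to check exactness at a general point of $\PP$. There the zero locus $Z$ is reduced. This is trivial for $m=2$. For $m\geq3$ the system $|L+N|$ has no fixed component, hence no base point \cite[Ch.\ 2]{H}, so $E'$ is globally generated by Lemma \ref{bundle}(3) and Bertini's Theorem applies. For reduced $Z$ our Lie algebra is $\mathfrak f^{\oplus(m-1)}$. Its homology is $(\C\oplus U)^{\otimes(m-1)}$ by the K\"unneth formula, and this vanishes in degree $m$.
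\end{proof}

From now on $X_0$ has characteristic $p$. Since $c_1(L)\neq0$, the deformation ring of $(X_0,L)$ is $B=W(\Bbbk)[[t_1,\ldots,t_{19}]]$. The generic points of $\operatorname{Spec}B$ and $\operatorname{Spec}B/p$ give the generic K3 surfaces of genus $g$ in characteristic zero and $p$. We take $\Phi$ for the universal family over $B$.

\begin{prop}\label{flat}
If $T$ is a tilting module over $\Z_p$ with weights $\leq q$, then $\Phi(T)$ is a free $B$-module.
\end{prop}
\begin{proof}
By (\ref{dim}) and Lemma \ref{charzero}, its closed and generic fibres have the same dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(1) Let $\rho$ be a round number in $[i+1,j]=[n-2,q+1]$. Then $\nabla(\rho-1)\simeq\Delta(\rho-1)$ is tilting. By Lemma \ref{dual}(1), $\Psi_{\rho+1}(\nabla(\rho-1))^\vee$ is the homology of $\Hom_G(\Delta(\rho-1),C_{2n-7-\rho})$. This complex is zero, as $2n-7-\rho<\rho-1$. So the Koszul module vanishes in all degrees $r\geq\rho-1$, and in particular $\Psi_m(\nabla(q))=0$. By Proposition \ref{compare} we have $K_{j,1}(X_0,L)=0$, which is an open condition.\smallskip

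(2) Write $P=p^e$ and $j=P+b$ with $0<b<P$. Thus $q=P-1+b$. Put $\lambda:=P-1-b$. The algebra $\mathbb F_p[u_1,u_2]/(u_1^P,u_2^P)$ is Gorenstein with socle in degree $2P-2=q+\lambda$. Its piece of degree $q$ is therefore dual to $\nabla(\lambda)$. So over $\mathbb F_p$ we have a map of tilting modules
$$f:\quad T:=\nabla(P-1)\otimes U^{\otimes b}\twoheadrightarrow\nabla(q)\twoheadrightarrow\Delta(\lambda)\hookrightarrow U^{\otimes\lambda}=:T' .$$
The first arrow has good kernel. In $\ch T$ only the $\ch\Delta(r)$ with $r\geq\lambda$ occur, and $r=\lambda$ occurs once. Hence the kernel of $T\to\Delta(\lambda)$ is filtered by modules $\Delta(r)$ with $r>\lambda$. Moreover $T'/\Delta(\lambda)$ has good dual. It follows that
$$\Hom_G(T',C_\lambda)\twoheadrightarrow\Hom_G(\Delta(\lambda),C_\lambda)=\Hom_G(T,C_\lambda)=\Sym^\lambda V .$$
Let $\mu:=2n-6-\lambda=m+2(i-P)$. By Lemma \ref{dual}(1), $\Psi_\mu(f)$ is injective, with nonzero source $(\Sym^\lambda V)^\vee$.

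By standard monomial theory, $(S\otimes\nabla(q))^G=\bigoplus_c\HH^0(\Sym^q\mathcal Q(c))$ is generated in degree $q$ over the Pl\"ucker ring $S^G$. Thus $\Psi_\mu(\nabla(q))=S^G_{\mu-m}\cdot\Psi_m(\nabla(q))$. As $f$ factors through $\nabla(q)$, and $\Psi_m(T)\to\Psi_m(\nabla(q))$ is onto, we deduce $\Psi_m(f)\neq0$.

By Propositions \ref{compare} and \ref{flat}, $\Phi(f)$ is a map of free $B/p$-modules which is nonzero at the closed point, and hence at the generic point. It factors through $\Phi(\nabla(q))$. So $K_{j,1}\neq0$ for the generic K3 surface in characteristic $p$, and by semicontinuity for all of them. If $i=P$ then $\mu=m$, so $\Phi(f)$ is split injective. Over $B/p$ the surjection $\Phi(T)\to\Phi(\nabla(q))$ is then an isomorphism, and the rank is $\dim\Sym^\lambda V=\binom{3P+1-j}{P+2}$.
\end{proof}

\subsection{Even genus}
Let $g=2k$ and $j=k$, so that $m=n=k+1$, $q=k-1$ and $m'=k-5$. When the leading digit of $k$ is at least two we have no map like $f$, and we count lengths instead, in the manner of Jantzen's sum formula. For $0<c<k$ set
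$$\gamma_c:=\binom{2c-1}{c-2},\qquad \eta_c:=\frac{k-2c}{k}\,\gamma_c\,\gamma_{k-c}.$$
Note that $\eta_1=0$ and $\eta_{k-c}=-\eta_c$.

\begin{lem}\label{formula}
For $0<c<k/2$ we have $h_{m'}(q-2c)=\eta_c$.
\end{lem}
\begin{proof}
This is clear for $c=1$. Fix $0\leq u\leq n-2$. By the Cauchy and Weyl formulae,
$$h_{r+2u}(r)=\frac{r+1}{n-1}\sum_{s=0}^u(-1)^{u-s}\binom{2n-3}{u-s}\binom{r+s+n-1}{n-2}\binom{s+n-2}{n-2}.$$
This is a polynomial in $r$ of degree $n-1$, with leading coefficient $(-1)^u\binom{n-2}{u}/(n-1)!$. Each summand vanishes for $r=-1$ and for $1-n\leq r\leq-u-2$. For $n-2-u\leq r\leq n-3$, both parts of Lemma \ref{dual}, applied over $\C$, give $h_{r+2u}(r)=h_{2n-6-r-2u}(r)=0$. We have found all $n-1$ roots, so
$$h_{r+2u}(r)=\frac{r+1}{(n-1)!}\binom{n-2}{u}\prod_{s=u+2}^{n-1}(r+s)\prod_{s=0}^{u-1}(n-3-r-s).$$
Now substitute $n=k+1$, $r=k-1-2c$ and $u=c-2$.
\end{proof}

\begin{prop}\label{criterion}
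Let $v_p$ be the $p$-adic valuation, and suppose that
$$J:=\sum_{0<c<k/2}\eta_c\,v_p\Big(\frac{k-c}{c}\Big)>0 .$$
Then $K_{k,1}(X,L)\neq0$ for every $(X,L)$ of genus $2k$ in characteristic $p$.
\end{prop}
\begin{proof}
Let $F$ be a finitely generated $G$-module over $\Z_p$ with weights $\leq q$. Choose a bounded complex $T_\bullet$ of tilting modules with weights $\leq q$ representing $F$, and set $\LPhi(F):=\Phi(T_\bullet)$. By Proposition \ref{flat}, this defines an exact functor to the homotopy category of bounded complexes of free $B$-modules.

By Lemma \ref{dual}(1), the closed fibre of $\LPhi(\Delta(q))$ is dual to $\mathrm{RHom}_G(\Delta(q),C_{m'})=0$. Hence $\LPhi(\nabla(q))\simeq\LPhi(\nabla(q)/\Delta(q))$. For $F$ of finite length, set
$$\chi(F):=\sum_t(-1)^t\len\HH_t\big(\LPhi(F)\otimes B_{(p)}\big),$$
with lengths taken over the discrete valuation ring $B_{(p)}$. This is additive, so it depends only on the lengths of the weight spaces of $F$. By (\ref{dim}) we have $\chi(\nabla(r)/p)=h_{m'}(r)$. The space of weight $q-2c$ in $\nabla(q)/\Delta(q)$ has length $v_p\binom qc$, and $\binom qc/\binom q{c-1}=(k-c)/c$. Lemma \ref{formula} now gives $\chi(\nabla(q)/\Delta(q))=J$.

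We claim that the closed fibre of $\LPhi(\nabla(q))$ has no homology in degrees $t\geq3$. Take a tilting resolution $T_\bullet\to\nabla(q)$ in which $F:=\ker(T_0\to\nabla(q))$ and $T_1,T_2,\ldots$ have weights $\leq q-2=n-4$. By Lemma \ref{dual}(2), the homology in question is $\HH_{t-1}\big((C_n\otimes F)^G\big)$. This group lies in an exact sequence between $\HH_t\big((C_n\otimes\nabla(q))^G\big)$ and $\HH_{t-1}\big((C_n\otimes T_0)^G\big)$. The first vanishes because that complex has only two nonzero terms, and the second vanishes by Lemma \ref{dual}(2). This proves the claim.

Thus $\LPhi(\nabla(q))$ is equivalent to a complex of free modules in degrees $0,1,2$. Its second homology is a torsion submodule of a free module, hence zero. So $J=\len\HH_0-\len\HH_1$, and $J>0$ forces $\HH_0=\Phi(\nabla(q))\otimes B_{(p)}$ to be nonzero. Therefore $K_{k,1}\neq0$ for the generic K3 surface in characteristic $p$, and so for all of them.
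\end{proof}

It remains to find the sign of $J$. As $\eta_{k-c}=-\eta_c$, we have
\begin{equation}\label{levels}
J=\sum_{e\geq1}\sigma(p^e),\qquad\text{where}\quad\sigma(Q):=\sum_{\substack{0<c<k\\ c\equiv k \bmod Q}}\eta_c .
\end{equation}

\begin{lem}\label{positive}
Let $Q$ be odd, and $k=aQ+b$ with $a\geq1$ and $2\leq b<Q$. Then $\sigma(Q)>0$.
\end{lem}
\begin{proof}
If $a=1$ then $\sigma(Q)=\eta_b>0$, so assume $a\geq2$. Then $k\geq 8$. For $c\geq2$ we have
$$\gamma_{c+1}=4(1-\epsilon_c)\gamma_c,\qquad\epsilon_c:=\frac{c-4}{2(c-1)(c+2)} .$$
Here $\epsilon_2=-\frac14$ and $\epsilon_3=-\frac1{20}$. For $c\geq4$ we have $0\leq\epsilon_c\leq\frac1{35}$ and $\epsilon_c<\frac1{2(c+2)}$. Write $c':=k-1-c$. For $2\leq c<c'$ it follows that
\begin{equation}\label{ratio}
\frac{\eta_{c+1}}{\eta_c}=(1-\epsilon_c)A_c,\qquad 1-\frac2{k-2c}\leq A_c\leq\Big(1+\frac{3}{2(k-2c)}\Big)^{-1},
\end{equation}
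where $A_c=\big(1-\frac{2}{k-2c}\big)/(1-\epsilon_{c'})$. So the differences $\delta_c:=\eta_c-\eta_{c+1}=\delta_{c'}$ are positive for $4\leq c\leq k-5$. Call $c$ \emph{marked} if its residue modulo $Q$ lies in $[b,Q-1]$. Then
$$2\sigma(Q)=\sum_{s=0}^{a-1}\big(\eta_{sQ+b}-\eta_{(s+1)Q}\big)=\sum_{\substack{b\leq c\leq k-1-b\\ c\text{ marked}}}\delta_c .$$
This settles the case $b\geq4$.

For $b=2,3$ the terms $\delta_2,\delta_3$ may be negative, and we need an estimate. If $(Q,k)$ is $(3,8)$, $(5,12)$ or $(5,13)$, then $\sigma(Q)$ is $60$, $32370$ or $106470$. In all other cases the interval $I=[5,k-6]$ contains a marked index. Let $\Sigma$ be the sum of the $\delta_c$ over marked $c\in I$. Then
$$2\sigma(3)=\Sigma-2(\eta_3-\eta_2),\qquad 2\sigma(Q)=\Sigma-2(\eta_5-\eta_b)\quad\text{for }Q\geq5 .$$
We claim that for $c,d\in I$,
\begin{equation}\label{smooth}
\delta_d\leq\tfrac32\delta_c\ \text{ if }|c-d|=1,\qquad\delta_d\leq\tfrac53\delta_c\ \text{ if }|c-d|=2 .
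\end{equation}
By symmetry we may take $c\leq c'$ and $d\leq d'$. We have $k\delta_c=4\gamma_c\gamma_{c'}\beta_c$, where
$$\beta_c=2-(c'-c+1)\epsilon_{c'}+(c'-c-1)\epsilon_c .$$
With $y_c:=(c'-c)\epsilon_c$, this gives $\frac{103}{70}+y_c\leq\beta_c\leq2+y_c$. Let $\ell=|c-d|$, $\theta_1=\frac75$ and $\theta_2=\frac{14}9$. Then $\epsilon_d\leq\theta_\ell\epsilon_c$, the extreme case being $c=5$. Hence $\beta_d\leq2+\frac{2\ell}{35}+\theta_\ell y_c\leq\theta_\ell\beta_c$. Since $\gamma_d\gamma_{d'}\leq(\frac{35}{34})^\ell\gamma_c\gamma_{c'}$, we obtain (\ref{smooth}).

Now $\sum_{c\in I}\delta_c=2\eta_5$. Assign each unmarked index of $I$ to a nearest marked index of $I$. If $Q\geq5$, a marked index receives at most $b$ consecutive indices, all on one side. So (\ref{smooth}) gives $2\eta_5\leq\frac{25}6\Sigma$ for $b=2$, and $2\eta_5\leq7\Sigma$ for $b=3$. By (\ref{ratio}) we have $\eta_5-\eta_2\leq\frac5{21}\eta_5$ and $\eta_5-\eta_3\leq\frac1{21}\eta_5$. Thus $\sigma(Q)>0$.

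If $Q=3$, both ends of $I$ are marked, and a marked index receives only its neighbours. So $2\eta_5\leq4\Sigma$. By (\ref{ratio}) and $k\geq11$,
$$\frac{\sigma(3)}{\eta_3}\geq\frac{\eta_2}{\eta_3}-1+\frac{\eta_5}{4\eta_3}\geq\frac1{16}+\frac{6}{5(k-4)}-\frac{21}{20(k-6)}>0 .$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Apply Theorem \ref{general} with $i=k-2$ and $j=k$. This gives (1), and it gives (2) when the leading digit of $k$ is $1$. So we may assume that $p$ is odd, $k$ is not round and $k\not\equiv1 \bmod p$. In (\ref{levels}) we have $\sigma(p^e)=0$ if $p^e$ divides $k$ or exceeds it. All other terms are positive by Lemma \ref{positive}, and there is at least one since $k$ is not round. Hence $J>0$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{rem}
If $k\equiv1 \bmod p$, then (\ref{levels}) has terms with remainder $b=1$, and these can be negative. This is the only place where the hypothesis $k\not\equiv 1 \bmod p$ is used.
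\end{rem}

\end{document}
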